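# Least squares after Lasso: oracle rates and the exact cost of model selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article determines, up to constants, how much noise ordinary least squares (OLS) can pick up when it is applied to the model selected by Lasso. The bound of Belloni and Chernozhukov charges $\sigma^2\log p/n$ for each incorrectly selected regressor. We show that this charge can be removed when the sparse eigenvalues of the design are bounded. OLS post-Lasso then attains the oracle rate $\sigma^2s/n$ whenever the selected model contains the oracle model, even if it also contains of order $s$ incorrect regressors. For sparse eigenvalues of any size $\varphi\le p/s$, the worst-case noise term has exact order

$$\frac{\sigma^2s}{n}\min\Big\{\varphi,\ \sqrt{\log p}\,\log^{3/2}\big(e+\varphi/\sqrt{\log p}\big)\Big\}.$$

The upper bound is nonasymptotic, covers nonparametric models, and holds simultaneously over a range of penalty levels. The lower bound shows that refitting can be worse than Lasso by a factor $\log p$, even when the smallest eigenvalue of the Gram matrix is at least $1/16$. A data-driven change of the penalty level, by a factor of at most two, removes this loss.

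## 1. Introduction

We consider a regression with $n$ observations and $p$ regressors, in which a set $T$ of $s$ regressors suffices to approximate the regression function. The OLS post-Lasso estimator applies least squares to the set $\widehat T$ selected by Lasso [17]. In this introduction, squared prediction errors are measured in units of $\sigma^2/n$, the restricted eigenvalue is bounded away from zero, the squared approximation error is $O(s)$, and the penalty level has its usual order. An oracle who knows $T$ then has error of order $s$, and Lasso has error $O_P(s\log p)$ [6].

Belloni and Chernozhukov [5, Theorem 5] bound the error of OLS post-Lasso by a multiple of

$$\widehat m\log p+(\widehat m+s)\log(e\mu)+1\{T\not\subseteq\widehat T\}\,s\log p,\tag{1.1}$$

where $\widehat m=|\widehat T\setminus T|$ and $\mu$ is a sparse condition number. The last term is the bias from omitted regressors. The first two bound the noise absorbed by the selected model. With bounded sparse eigenvalues one has $\widehat m=O_P(s)$ [5, 21], so (1.1) matches the rate of Lasso if $\mu$ is bounded. It gives the oracle rate only if $\widehat m=O_P(s/\log p)$.

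Our main theorem replaces the first two terms of (1.1) by

$$s\min\Big\{\varphi,\ \sqrt{\log p}\,\log^{3/2}\big(e+\varphi/\sqrt{\log p}\big)\Big\},\tag{1.2}$$

where $\varphi$ is an upper sparse eigenvalue. We also construct designs that attain (1.2) over the whole range of $\varphi$. There are three consequences.

1. For bounded $\varphi$, the inclusion $T\subseteq\widehat T$ alone gives the oracle rate.
2. In the worst case, OLS post-Lasso retains the rate $s\log p$ if and only if $\log\varphi\lesssim(\log p)^{1/3}$.
3. Under the restricted eigenvalue condition alone, its worst-case error is of order $s\log^2p$ for $2\le s\le\sqrt p$. Thus the condition that suffices for Lasso does not suffice for its refit.

We then show that the unfavorable penalty levels can be avoided using the data. This gives an OLS post-Lasso estimator with the rate of Lasso under the restricted eigenvalue condition alone.

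Several earlier results are close to ours. The analysis of [5] was extended to non-Gaussian errors in [4], where an improvement over Lasso still requires $\widehat m=o_P(s)$. Javanmard and Montanari [11] show that $\widehat T$ equals the support of the noiseless Lasso under a generalized irrepresentability condition and conditions on the coefficients. This yields the oracle rate for their designs; we need no irrepresentability condition. Van de Geer [19, Section 8] bounds the distance between the noisy and noiseless Lasso fits by counting the regressors that are nearly active without noise. Our nonrandom set in Theorem 1 is related to hers, and we use her argument in Proposition 1. Bellec and Zhang [3] obtain $\mathrm E|\widehat T|\lesssim s\log(ep/s)$ from Stein's formula, for a fixed penalty and without upper sparse eigenvalues. With a union bound, this already gives the upper bound in item 3 for a fixed penalty.

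Lederer [12] bounds the effect of refitting through the inverse of the selected Gram matrix and finds in simulations that refitting can hurt. Sign-constrained and penalized refits are studied in [8, 13]. Liu [13] uses containment of $\widehat T$ in a nonrandom set as a hypothesis, and Theorem 1 supplies such a set. We have not found in the literature the oracle rate in item 1, the rate (1.2), or a matching lower bound.

Section 2 gives the setting. Section 3 develops the properties of Lasso that we need, and Section 4 contains the results on OLS post-Lasso. All proofs are in the Appendix.

### Notation

The Euclidean norm is $\|\cdot\|$. For $J\subseteq[p]=\{1,\dots,p\}$, $X_J$ is the corresponding set of columns and $P_J$ is the orthogonal projection onto their span. The vector $\delta_J$ agrees with $\delta$ on $J$ and vanishes elsewhere. We put $\Gamma_q(k)=k\log(e+q/k)$ and $\Gamma_q(0)=0$; this function increases in $k$.

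Constants $c>1$ and $A\ge1$ are fixed, and $\bar c=(c+1)/(c-1)$. The letter $C$ denotes constants that depend only on $(c,A)$. The letter $K$ denotes constants that may also depend on an error probability $\varepsilon$. Both can change from line to line.

## 2. Model, estimators, and conditions

### 2.1. Model and estimators

**Condition M.** *We observe $y=f+\epsilon\in\mathbb R^n$, where $f$ is fixed and $\epsilon\sim N(0,I)$. The design $X$ is a fixed $n\times p$ matrix whose columns $x_1,\dots,x_p$ have unit length.*

Fix any $\beta_0$ with support $T$ of size $s\ge1$, for example the oracle target of [5], and let $r=f-X\beta_0$. Lasso is

$$\widehat\beta_\lambda\in\arg\min_\beta\ \tfrac12\|y-X\beta\|^2+\lambda\|\beta\|_1 .$$

As in [5], we take a solution with the fewest nonzero components. Write

$$\widehat T_\lambda=\operatorname{support}(\widehat\beta_\lambda),\qquad \widehat m_\lambda=|\widehat T_\lambda\setminus T|,\qquad \widehat f_\lambda=X\widehat\beta_\lambda,\qquad \widetilde f_\lambda=P_{\widehat T_\lambda}y .$$

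The last vector is the OLS post-Lasso fit. This is the model of [5] after rescaling. To return to their units, multiply squared errors by $\sigma^2/n$ and penalty levels by $2\sigma\sqrt n$.

### 2.2. Penalty levels

Let $\Lambda_{1-\alpha}$ be the $(1-\alpha)$ quantile of $\|X'\epsilon\|_\infty$.

**Condition P.** *The interval $\mathcal I=[\lambda_0,A\lambda_0]$ is nonrandom, and*
$$\lambda_0\ge c\min\big\{\Lambda_{1/2},\ \sqrt{2\log(ep/s)}\big\}.$$

Our upper bounds hold simultaneously for all $\lambda\in\mathcal I$, so the penalty may be chosen from $\mathcal I$ by any data-dependent rule. The choice in [5] is $c'(\widehat\sigma/\sigma)\Lambda_{1-\alpha}$, where $\ell\le\widehat\sigma/\sigma\le u$ with high probability and $c'\ell\ge c$. For $\alpha\le1/2$ it is covered with $A=u/\ell$. Condition P also allows the smaller penalties of order $\sqrt{\log(ep/s)}$ studied in [2].

### 2.3. Conditions on the design

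Define

$$\kappa(a)=\min_{\delta\ne0,\ \|\delta_{T^c}\|_1\le a\|\delta_T\|_1}\frac{\sqrt s\,\|X\delta\|}{\|\delta_T\|_1},\qquad \phi(m)=\max_{|J|\le m}\|X_J\|_{\rm op}^2 .$$

**Condition RE.** $\kappa(\bar c)>0$.

This is the restricted eigenvalue condition of [5]. We set

$$\bar s=\frac{s}{\kappa(\bar c)^2}+\frac{\|r\|^2}{\lambda_0^2},\qquad \bar\lambda=\lambda_0\vee\sqrt{\log(ep/s)} .$$

Averaging $\|X\delta\|^2$ over sign vectors supported on $T$ gives $\kappa(\bar c)\le1$, so $\bar s\ge s$. Condition P implies $\lambda_0\ge2/3$. Let $C_0$ be a sufficiently large constant depending only on $(c,A)$.

**Condition SE($\varphi$).** *The number $\varphi\ge1$ satisfies $\phi(C_0\bar s\varphi)\le\varphi$ or $p\le\bar s\varphi$.*

Every design satisfies this condition with $\varphi=p/s$, and also with $\varphi=\phi(p)$. It therefore only measures the design. Suppose that $\bar s\lesssim s$. Up to the value of $C_0$, boundedness of $\varphi$ is then what [5, Theorem 3] requires to conclude that $\widehat m\lesssim s$. It holds for large $n$ if $\phi(s\log n)\lesssim1$, as for the designs of [5, Lemma 1].

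## 3. Properties of Lasso along its path

### 3.1. Estimation properties

The first lemma is a form of the standard Lasso bound. Its proof combines the projection argument of [9] with the use of Gaussian concentration in [2].

**Lemma 1 (Pathwise bounds for Lasso).** *Under Conditions M, P and RE there is a function $\zeta=\zeta(\epsilon)$, with $\zeta(0)=0$ and $\mathrm E\zeta^2\le Cs$, such that for every $\epsilon\in\mathbb R^n$ and $\lambda\in\mathcal I$,*
$$\|\widehat f_\lambda-f\|^2+\lambda_0\|\widehat\beta_\lambda-\beta_0\|_1\le C(\lambda_0^2\bar s+\zeta^2).$$
*The same bound holds for Lasso restricted to any set of regressors containing $T$.*

The Lasso path is piecewise affine [10], and the refit is its linear extrapolation to $\lambda=0$; see also [14]. We use an integrated form of this fact.

**Lemma 2 (Total effect of refitting).** *For every $y$, the map $\lambda\mapsto\widehat f_\lambda$ is continuous and piecewise affine on $(0,\infty)$. For $0<a\le b$,*
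$$\int_a^b\frac{\|\widetilde f_\lambda-\widehat f_\lambda\|^2}{\lambda^2}\,d\lambda=\int_a^b\|\partial_\lambda\widehat f_\lambda\|^2\,d\lambda=\|\widehat\beta_a\|_1-\|\widehat\beta_b\|_1 .$$

### 3.2. Model selection properties

The term $\widehat m\log p$ in (1.1) allows the incorrect regressors to be any $\widehat m$ of the $p$ candidates. In fact they come from a short list that does not depend on the noise.

**Theorem 1 (A nonrandom envelope for the selected models).** *Under Conditions M, P, RE and SE($\varphi$), there is a nonrandom set $S^*\supseteq T$ with $|S^*|\le C\bar s\varphi$ such that, for every $j\notin S^*$,*
$$\mathrm P\big(j\in\widehat T_\lambda\text{ for some }\lambda\in\mathcal I\big)\le C\exp\{-\lambda_0^2/(2\sqrt c)\}.$$
*In particular, if $\lambda_0^2\ge2c\log p$, then $\bigcup_{\lambda\in\mathcal I}\widehat T_\lambda\subseteq S^*$ with probability at least $1-Cp^{1-\sqrt c}$.*

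### 3.3. Sparsity properties

When $\varphi$ is large, Lasso selects only a small part of $S^*$. Let $f^*_\lambda$ be the Lasso fit to the noiseless response $f$, and put

$$W_\lambda=\langle\epsilon,\widehat f_\lambda-f_\lambda^*\rangle,\qquad B=\max_{\lambda\in\mathcal I}\|f^*_\lambda-f\| .$$

For a fixed penalty and a design in general position, Stein's formula gives $\mathrm E|\widehat T_\lambda|=\mathrm EW_\lambda$ [3, 18]. For a data-driven penalty we need a bound that holds on every segment of the path, however short.

**Theorem 2 (Sparsity bound, uniform in the penalty).** *Suppose that Condition M holds, and let $\mathcal I=[\lambda_0,A\lambda_0]$ for any $\lambda_0>0$. For every $\tau\ge1$, with probability at least $1-3e^{-\tau}$,*
$$|\widehat T_\lambda|\le C\{W_\lambda+\log(p+B)+\tau\}\qquad\text{for all }\lambda\in\mathcal I .$$

No eigenvalue condition is involved in this theorem.

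## 4. Performance of least squares after Lasso

### 4.1. Upper bounds

Define
$$\Psi(\varphi,\lambda)=\min\big\{\varphi,\ \lambda\log^{3/2}(e+\varphi/\lambda)\big\}.$$

**Theorem 3 (Sharp performance bound for OLS post-Lasso).** *Suppose that Conditions M, P, RE and SE($\varphi$) hold. For every $\varepsilon>0$ there is a constant $K$, depending only on $(c,A,\varepsilon)$, such that with probability at least $1-\varepsilon$, for all $\lambda\in\mathcal I$,*

$$\|P_{\widehat T_\lambda\cup T}\,\epsilon\|^2\le V_\lambda:=K\min\big\{\bar s\,\Psi(\varphi,\bar\lambda),\ s+\Gamma_p(\widehat m_\lambda)\big\},\tag{4.1}$$

$$\|\widetilde f_\lambda-f\|^2\le\|\widehat f_\lambda-f\|^2+V_\lambda,\tag{4.2}$$

$$\|\widetilde f_\lambda-f\|\le2\sqrt{V_\lambda}+2\|r\|+1\{T\not\subseteq\widehat T_\lambda\}\frac{\lambda\sqrt s}{\kappa(1)} .\tag{4.3}$$

The second entry of the minimum is the usual union bound. With it, (4.3) contains the bound of [5, Theorem 5] without the condition number $\mu$. The first entry is the new one.

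**Corollary 1 (Rates for OLS post-Lasso).** *Under the conditions of Theorem 3, let $p\to\infty$, $\kappa(\bar c)\gtrsim1$, $\|r\|^2\lesssim s$ and $\lambda_0\lesssim\sqrt{\log p}$. Let $\widehat\lambda\in\mathcal I$ with probability tending to one. Then*

$$\|\widetilde f_{\widehat\lambda}-f\|^2=\begin{cases}O_P(s),&\text{if }\varphi\lesssim1\text{ and }\mathrm P(T\subseteq\widehat T_{\widehat\lambda})\to1,\\ O_P(s\log p),&\text{if }\log\varphi\lesssim(\log p)^{1/3},\\ O_P(s\log^2p),&\text{in general.}\end{cases}$$

*If $\lambda_0\lesssim\sqrt{\log(ep/s)}$, then $\log p$ can be replaced by $\log(ep/s)$ throughout the display.*

This follows by substitution in (4.3), with $\varphi=p/s$ in the last case.

**Remark 4.1 (Comparison with Lasso).** If $T\subseteq\widehat T_\lambda$, the optimality conditions give $\|X_T'(y-\widehat f_\lambda)\|=\lambda\sqrt s$. Hence
$$\|\widehat f_\lambda-f\|\ge\lambda\sqrt{s/\phi(s)}-\|P_T\epsilon\|.$$
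With bounded sparse eigenvalues and $\lambda\asymp\sqrt{\log p}$, refitting therefore gains the full factor $\log p$ in the first case of Corollary 1. The condition $\widehat m=o_P(s)$ of [5, Corollary 2] is not needed. When selection misses part of $T$, (4.2) shows that refitting loses at most $O_P(s)$.

**Remark 4.2 (Thresholded Lasso).** On the event (4.1), every $\widetilde T\subseteq\widehat T_\lambda$ satisfies $\|P_{\widetilde T}y-f\|^2\le\|(I-P_{\widetilde T})f\|^2+V_\lambda$. The same noise bound thus applies to both thresholding schemes of [5].

The oracle rate does not depend on Gaussianity.

**Proposition 1 (Sub-Gaussian errors).** *Replace normality in Condition M by $\mathrm Ee^{\langle a,\epsilon\rangle}\le e^{\|a\|^2/2}$ for all $a$. Suppose that RE and SE($\varphi$) hold and that $\lambda_0\ge c\sqrt{2\log(ep/\alpha)}$, where $0<\alpha<1$. For every $\varepsilon>0$ there is $K$ such that, if $\lambda_0^2\ge K\varphi$, the inequalities (4.1)–(4.3) hold for all $\lambda\in\mathcal I$ with $V_\lambda=K\bar s\varphi^2$, with probability at least $1-2\alpha-\varepsilon$.*

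We do not claim that the power of $\varphi$ in this proposition is optimal.

### 4.2. Lower bounds

**Theorem 4 (Sharpness).** *There are absolute constants $b,D>0$ with the following property. Let $s\ge2$ and $L\ge1$ be integers, let $\varphi\ge D$, and suppose that $sL\varphi\le p\le n$.*

*(1) For every $\lambda\ge D\vee\sqrt{\log\varphi}$, there are a design satisfying Condition M and a vector $f=X\beta_0$ with $|T|=s$ such that all eigenvalues of $X'X$ lie in $[1/(16L),\varphi]$ and, with probability at least $1/2$,*
$$T\subseteq\widehat T_\lambda\qquad\text{and}\qquad\|\widetilde f_\lambda-f\|^2\ge b\,sL\,\Psi(\varphi,\lambda).$$

*(2) Suppose that $\log p\ge D^2$ and $0<\alpha\le1/2$. The same conclusion holds for the design-dependent penalty $\lambda=c\Lambda_{1-\alpha}$, with $\Psi(\varphi,\sqrt{\log p})$ in place of $\Psi(\varphi,\lambda)$.*

These designs satisfy SE($\varphi$) and $\bar s\le16sL$. Taking $\lambda=\lambda_0\ge c\sqrt{2\log(ep/s)}$ shows that the term $\bar s\Psi(\varphi,\bar\lambda)$ has the right dependence on the dimension, the restricted eigenvalue, the sparse eigenvalue and the penalty jointly. For $\varphi<D$ and $\bar s\asymp s$, sharpness follows from $\|\widetilde f_\lambda-f\|\ge\|P_T\epsilon\|$, which holds whenever $T\subseteq\widehat T_\lambda$.

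**Remark 4.3 (Refitting can lose a factor $\log p$).** Take $L=1$, $2\le s\le\sqrt p$, $\varphi=p/s$, and the penalty of [5] with known $\sigma$ and $\log(1/\alpha)\lesssim\log p$. Lasso has error $O_P(s\log p)$ by Lemma 1. With probability at least $1/2$ it selects every relevant regressor, and yet its refit has error at least of order $s\log^2p$.

The restriction $p\le n$ only makes $X'X$ invertible. Appending copies of a unit vector orthogonal to the design in part (1) preserves RE and the lower bound. With $\lambda=c\sqrt{2\log(ep)}$, the same loss therefore occurs when $s\le\sqrt n$ and $p$ is any fixed power of $n$.

### 4.3. Performance with an adjusted penalty

By Lemma 2, refitting can move the fit by much more than the Lasso error bound only on a small set of penalty levels. The size of this move is observable. Given a preliminary level $\widehat\lambda$, possibly data-driven, choose

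$$\check\lambda\in\arg\min_{\lambda\in[\widehat\lambda,2\widehat\lambda]}\ \|\widetilde f_\lambda-\widehat f_\lambda\|/\lambda .$$

The criterion depends only on the signed support, by (A.5) below, so the minimum is attained.

**Theorem 5 (Performance with the adjusted penalty).** *Under Conditions M, P and RE,*
$$\mathrm E\Big[\|\widetilde f_{\check\lambda}-f\|^2\,1\{[\widehat\lambda,2\widehat\lambda]\subseteq\mathcal I\}\Big]\le C\Big(\frac{\lambda_0^2s}{\kappa(\bar c)^2}+\|r\|^2\Big).$$

Theorem 3 also applies to $\check\lambda$. This one estimator thus has the rate of Lasso under RE alone, and the oracle rate in the first case of Corollary 1.

## Appendix: Proofs

### A.1. Preliminaries

A vector $\beta$ solves the Lasso problem if and only if $u=y-X\beta$ satisfies

$$\|X'u\|_\infty\le\lambda,\qquad\langle x_j,u\rangle=\lambda\operatorname{sign}(\beta_j)\ \text{ whenever }\beta_j\ne0 .\tag{A.1}$$

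The columns in $\widehat T_\lambda$ are linearly independent. Otherwise, moving along a null vector until a coefficient vanishes would preserve (A.1) and reduce the support.

Write $\mu_\lambda(y)$ for the Lasso fit and $u_\lambda(y)=y-\mu_\lambda(y)$ for the residual. The residual is the projection of $y$ onto $\{u:\|X'u\|_\infty\le\lambda\}$ [18]. Hence both maps $F=u_\lambda$ and $F=\mu_\lambda$ satisfy

$$\|F(y)-F(y')\|^2\le\langle F(y)-F(y'),y-y'\rangle\tag{A.2}$$

and are 1-Lipschitz. Moreover, $\mu_\lambda$ is the gradient of a convex function, namely half the squared distance to that set.

We use four standard Gaussian facts.

**(G1)** If $F$ is 1-Lipschitz, then $\operatorname{Var}F(\epsilon)\le1$, and each tail of $F(\epsilon)-\mathrm EF(\epsilon)$ at $t$ is at most $e^{-t^2/2}$ [7]. Let $d$ be the distance from $\epsilon$ to a closed set of probability at least $e^{-a}$. The lower tail gives $\mathrm Ed\le\sqrt{2a}$. Thus $\mathrm Ed^2\le2a+1$ and $\mathrm P(d^2>4a+4\tau)\le e^{-\tau}$.

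**(G2)** For at most $q$ vectors $a_j$ of length at most one and $t\ge\sqrt2$, Šidák's inequality [16] gives
$$\mathrm P\big(\max_j|\langle a_j,\epsilon\rangle|\le t\big)\ge(1-e^{-t^2/2})^q\ge\exp(-2qe^{-t^2/2}).$$

**(G3)** A projection $P$ of rank $k$ satisfies $\mathrm Ee^{\|P\epsilon\|^2/4}\le2^{k/2}$, so $\mathrm P(\|P\epsilon\|^2>2k+4\tau)\le e^{-\tau}$. Fix $\tau\ge1$ and sets $S_0,S$ with $|S|\le q$. By a union bound, with probability at least $1-e^{-\tau}$,
$$\|P_{S_0\cup J}\epsilon\|^2\le C\{|S_0|+\Gamma_q(|J|)+\tau\}\qquad\text{for all }J\subseteq S .$$
These bounds also hold for the errors of Proposition 1, because $e^{\|P\epsilon\|^2/4}=\mathrm E_Ze^{\langle PZ,\epsilon\rangle/\sqrt2}$ for an independent $Z\sim N(0,I)$.

**(G4)** Suppose that $N$ columns have pairwise inner products at most $\rho\in[0,1)$. The Sudakov–Fernique inequality [20] and (G1) give $\Lambda_{1/2}\ge\sqrt{1-\rho}\,\mathrm E\max_{i\le N}Z_i-1$, where the $Z_i$ are independent standard normal variables. Here $\mathrm E\max_{i\le N}Z_i\sim\sqrt{2\log N}$.

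**Lemma 3 (Counting).** *Suppose that $\phi(C_0\bar s\varphi)\le\varphi$ and $0\le a\le(C_0-1)\bar s$. If every subset $J$ of a set $U$ satisfies $|J|\le a\,\phi(|J|)$, then $|U|\le a\varphi$.*

**Proof.** Otherwise $U$ has a subset $J$ of size $\lfloor a\varphi\rfloor+1\le C_0\bar s\varphi$. For this subset, $|J|\le a\phi(|J|)\le a\varphi$, a contradiction. ∎

Each application below has $a\le C\bar s$ with $C$ independent of $C_0$. We fix $C_0$ large enough for all of them.

### A.2. Proofs for Section 3

**Proof of Lemma 1.** Let $\mathcal C=\{w:\|X'(I-P_T)w\|_\infty\le\lambda_0/c\}$. Suppose first that $\lambda_0/c\ge\Lambda_{1/2}$. By Anderson's inequality [1], adding the independent vector $P_T\epsilon$ to $(I-P_T)\epsilon$ cannot increase the probability of a symmetric convex set. So $\mathrm P(\epsilon\in\mathcal C)\ge1/2\ge e^{-s}$. If instead $\lambda_0/c\ge\sqrt{2\log(ep/s)}$, then (G2) gives $\mathrm P(\epsilon\in\mathcal C)\ge e^{-s}$.

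Put $\zeta=\|P_T\epsilon\|+\operatorname{dist}(\epsilon,\mathcal C)$. Then $\zeta(0)=0$, and $\mathrm E\zeta^2\le Cs$ by (G1). Let $w$ be the point of $\mathcal C$ nearest to $\epsilon$. The decomposition $\epsilon=P_T\epsilon+(I-P_T)(\epsilon-w)+(I-P_T)w$ gives, for every $\delta$,
$$\langle\epsilon,X\delta\rangle\le\zeta\|X\delta\|+(\lambda_0/c)\|\delta_{T^c}\|_1 .$$

For $\delta=\widehat\beta_\lambda-\beta_0$, (A.1) implies

$$\|X\delta\|^2\le\langle\epsilon+r,X\delta\rangle+\lambda(\|\delta_T\|_1-\|\delta_{T^c}\|_1).\tag{A.3}$$

For $0<a\le\bar c$, considering separately the vectors inside and outside the cone that defines $\kappa(a)$ gives

$$\|\delta_T\|_1\le\sqrt s\,\|X\delta\|/\kappa(a)+\|\delta_{T^c}\|_1/a .\tag{A.4}$$

Take $a=\bar c$ and combine the three displays:
$$\|X\delta\|^2+\Big(1-\frac1c-\frac1{\bar c}\Big)\lambda\|\delta_{T^c}\|_1\le\Big(\zeta+\|r\|+\frac{\lambda\sqrt s}{\kappa(\bar c)}\Big)\|X\delta\| .$$
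The coefficient $1-1/c-1/\bar c$ equals $(c-1)/\{c(c+1)\}>0$. This bounds $\|X\delta\|^2$ and $\lambda\|\delta_{T^c}\|_1$ by $C(\lambda_0^2\bar s+\zeta^2)$, and (A.4) then does the same for $\lambda\|\delta_T\|_1$. Inequality (A.3) also holds for Lasso restricted to a set containing $T$, which proves the last claim. ∎

**Proof of Lemma 2.** Suppose that a solution has support $S$, with independent columns, and sign vector $z$. Put $w=(X_S'X_S)^{-1}z$. By (A.1), its nonzero coefficients and its fit are

$$(X_S'X_S)^{-1}X_S'y-\lambda w\qquad\text{and}\qquad\widehat f_\lambda=P_Sy-\lambda X_Sw .\tag{A.5}$$

For given $(S,z)$, the levels at which this formula gives a solution with signs $z$ form an interval, since the constraints are linear in $\lambda$. Finitely many such intervals cover $(0,\infty)$. Away from their endpoints,
$$\partial_\lambda\widehat f_\lambda=-X_Sw=-(\widetilde f_\lambda-\widehat f_\lambda)/\lambda,\qquad\partial_\lambda\|\widehat\beta_\lambda\|_1=-z'w=-\|X_Sw\|^2 .$$
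Both $u_\lambda(y)=\lambda u_1(y/\lambda)$ and $\|\widehat\beta_\lambda\|_1=\langle u_\lambda(y),\widehat f_\lambda\rangle/\lambda$ are continuous in $\lambda$. Integration completes the proof. ∎

**Proof of Theorem 1.** If $p\le\bar s\varphi$, take $S^*=[p]$. Otherwise define $\theta>0$ by $1-2\theta=c^{-1/4}$, and let
$$D_j(\epsilon)=\max_{\lambda\in\mathcal I}|\langle x_j,\widehat f_\lambda-f\rangle|\le|\langle x_j,\widehat f_{\lambda_0}-f\rangle|+\int_{\mathcal I}|\langle x_j,\partial_\lambda\widehat f_\lambda\rangle|\,d\lambda .$$
By the Cauchy–Schwarz inequality and Lemmas 1 and 2, every set $J$ satisfies

$$\begin{aligned}\sum_{j\in J}D_j^2&\le2\phi(|J|)\Big(\|\widehat f_{\lambda_0}-f\|^2+A\lambda_0\int_{\mathcal I}\|\partial_\lambda\widehat f_\lambda\|^2d\lambda\Big)\\&\le C\phi(|J|)(\lambda_0^2\bar s+\zeta^2).\end{aligned}\tag{A.6}$$

Let $U=\{j:\mathrm ED_j>\theta\lambda_0\}$. Taking expectations in (A.6) gives $|J|\le C\bar s\,\phi(|J|)$ for every $J\subseteq U$. By Lemma 3, the set $S^*=T\cup U$ has at most $C\bar s\varphi$ elements.

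Now let $F_j(\epsilon)=\max_{\lambda\in\mathcal I}|\langle x_j,u_\lambda(f+\epsilon)\rangle|$. This function is 1-Lipschitz, and $F_j\le|\langle x_j,\epsilon\rangle|+D_j$. Hence $\mathrm EF_j\le1+\theta\lambda_0$ for $j\notin S^*$. If $j$ is selected at some level in $\mathcal I$, then $F_j\ge\lambda_0$ by (A.1). By (G1), this has probability at most
$$\exp\{-((1-\theta)\lambda_0-1)_+^2/2\}\le C\exp\{-\lambda_0^2/(2\sqrt c)\},$$
because $(1-\theta)^2>c^{-1/2}$. ∎

**Proof of Theorem 2.** We compare $|\widehat T_\lambda|$ with the divergence of a smoothed Lasso fit at a nearby grid point, and then bound that divergence by a change of variables.

Projecting $f$ and $\epsilon$ onto the column span of $X$ leaves the Lasso solutions and $W_\lambda$ unchanged and does not increase $B$. So we may assume that $n\le p$. By (G3), outside an event of probability $e^{-\tau}$ we have $\|\epsilon\|^2\le2p+4\tau$. Then $\|u_\lambda(y)\|$ and $\|u_\lambda(f)\|$ are at most $R=B+\sqrt{2p+4\tau}$ for all $\lambda\in\mathcal I$. Since $W_\lambda\ge0$ by (A.2), it suffices to treat levels with $k=|\widehat T_\lambda|\ge\tau$. Put $\eta=(8p)^{-3}$.

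*Step 1 (An event that does not involve $\lambda$).* Fix a set $S$ of $k$ independent columns and a sign vector $z$. Let $w=(X_S'X_S)^{-1}z$, and let $(a_j)_{j\in S}$ be the basis dual to $(x_j)_{j\in S}$ in their span. Fix $i\in S$ with $w_i\ne0$, and put
$$b_j=a_j-(w_j/w_i)a_i,\qquad j\in S\setminus\{i\}.$$
These vectors are nonrandom and linearly independent. Call a sequence $(j_1,\dots,j_m)$ of distinct indices *thin* if, for every $l\le m$,
$$|\langle b_{j_l},y\rangle|<\eta\operatorname{dist}\big(b_{j_l},\operatorname{span}(b_{j_1},\dots,b_{j_{l-1}})\big).$$
Given the preceding inner products, $\langle b_{j_l},y\rangle$ is normal with standard deviation equal to this distance. So a fixed sequence is thin with probability at most $\eta^m$.

Take $m=\lceil k/2\rceil$. There are at most $(4p)^k$ triples $(S,z,i)$ with $|S|=k$, and at most $p^m$ sequences for each. The probability that one of them is thin is at most $(4p)^k(p\eta)^{k/2}\le(2e)^{-k}$. Summing over $k\ge\tau$ gives at most $e^{-\tau}$. From now on, suppose that there is no such thin sequence.

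*Step 2 (Many directions preserve the signs).* Let $\lambda\in\mathcal I$, and let $\widehat\beta=\widehat\beta_\lambda$ have support $S$ of size $k\ge\tau$ and signs $z$. By (A.5), $\widehat\beta_j=\langle a_j,y\rangle-\lambda w_j$. Among the indices with $w_i\neq0$, choose $i$ to minimize $|\widehat\beta_i/w_i|$. Then
$$|\langle b_j,y\rangle|=|\widehat\beta_j-(w_j/w_i)\widehat\beta_i|\le2|\widehat\beta_j| .$$

Take a thin sequence $(j_1,\dots,j_l)$, possibly empty, that cannot be extended. Step 1 gives $l<\lceil k/2\rceil$. Let $\mathcal V$ consist of the vectors in the span of $X_S$ that are orthogonal to $a_i,b_{j_1},\dots,b_{j_l}$. Then $\dim\mathcal V\ge\lfloor k/2\rfloor$. For $h\in\mathcal V$ and $j\in S\setminus\{i\}$, maximality gives
$$|\langle a_j,h\rangle|=|\langle b_j,h\rangle|\le\operatorname{dist}\big(b_j,\operatorname{span}(b_{j_1},\dots,b_{j_l})\big)\|h\|\le2|\widehat\beta_j|\,\|h\|/\eta .$$
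Consequently, if $h\in\mathcal V$ and $\|h\|\le\eta/2$, each coefficient of
$$\widehat f_\lambda+h=\sum_{j\in S}(\widehat\beta_j+\langle a_j,h\rangle)x_j$$
is zero or has sign $z_j$.

*Step 3 (Smoothing).* Let $\rho=p^{-5}/C_1$, where $C_1$ is a large absolute constant. Choose a nonrandom grid $\mathcal G\subseteq\mathcal I$ of at most $1+AR/\rho$ points such that every $\lambda\in\mathcal I$ is within $\lambda_0\rho/R$ of some $\lambda'\in\mathcal G$. For such a pair, put
$$u^\circ=(\lambda'/\lambda)u_\lambda(y),\qquad y^\circ=\widehat f_\lambda+u^\circ .$$
Then $\|y^\circ-y\|\le\rho$. By Step 2 and (A.1), $u_{\lambda'}(y^\circ+h)=u^\circ$ for all $h\in\mathcal V$ with $\|h\|\le\eta/2$.

For any $v$, set $\Delta(v)=u_{\lambda'}(y^\circ+v)-u^\circ$. By (A.2), $\|\Delta(v)\|^2\le\langle\Delta(v),v-h\rangle$, so $\langle\Delta(v),h\rangle\le\|v\|^2/4$. Maximizing over $h$ gives
$$\|P_{\mathcal V}\Delta(v)\|\le\|v\|^2/(2\eta),$$
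where $P_{\mathcal V}$ is the projection onto $\mathcal V$.

Define $H_{\lambda'}(y)=\mathrm E_Z\,\mu_{\lambda'}(y+\rho Z)$, with $Z\sim N(0,I)$. This map is smooth, and its Jacobian $\nabla H_{\lambda'}$ is symmetric with eigenvalues in $[0,1]$. Gaussian integration by parts gives $I-\nabla H_{\lambda'}(y)=\rho^{-1}\mathrm E_Z[\Delta(y-y^\circ+\rho Z)Z']$. Therefore
$$\dim\mathcal V-\operatorname{tr}\big(P_{\mathcal V}\nabla H_{\lambda'}(y)\big)\le\frac{\rho}{2\eta}\,\mathrm E\big[\|Z\|(1+\|Z\|)^2\big]\le1$$
when $C_1$ is large, since the expectation is $O(p^{3/2})$. It follows that

$$\operatorname{tr}\nabla H_{\lambda'}(y)\ge\lfloor k/2\rfloor-1 .\tag{A.7}$$

Also $\mu_{\lambda'}(y^\circ)=\mu_\lambda(y)$, so $\|H_{\lambda'}(y)-\mu_\lambda(y)\|\le\rho(1+\sqrt p)$. This last bound uses only (A.1) and the bound $R$ on the residual, so it holds with $f$ in place of $y$ as well.

*Step 4 (Change of variables).* Fix $\lambda'\in\mathcal G$ and put $G(\epsilon)=H_{\lambda'}(f+\epsilon)-H_{\lambda'}(f)$. The bounds on the Jacobian imply that $\|G\|^2\le\langle\epsilon,G\rangle$ and that $\epsilon\mapsto\epsilon+G(\epsilon)$ is injective. Changing variables in the Gaussian integral, as in the finite-dimensional case of Ramer's formula [15], gives
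$$\mathrm E\big[\det(I+\nabla G)\exp\{-\langle\epsilon,G\rangle-\|G\|^2/2\}\big]\le1 .$$
Since $1+a\ge2^a$ on $[0,1]$, the determinant is at least $2^{\operatorname{tr}\nabla G}$. By Markov's inequality and a union bound, with probability at least $1-e^{-\tau}$,
$$(\log2)\operatorname{tr}\nabla H_{\lambda'}(y)\le\tfrac32\langle\epsilon,G\rangle+\log|\mathcal G|+\tau\qquad\text{for all }\lambda'\in\mathcal G .$$
For the pair $(\lambda,\lambda')$ of Step 3,
$$\langle\epsilon,G\rangle\le W_\lambda+2\rho(1+\sqrt p)\|\epsilon\|\le W_\lambda+C\tau.$$
Finally, $\log|\mathcal G|\le C\{\log(p+B)+\tau\}$. Together with (A.7), these bounds prove the theorem. ∎

### A.3. Proofs for Section 4

The next lemma shows that a quantile-based penalty can be small only if $\varphi$ is large.

**Lemma 4 (Small penalties).** *Under Conditions M, P, RE and SE($\varphi$), suppose that $p>\bar s\varphi$ and $\lambda_0^2<2c\log(ep/s)$. Then $\varphi\ge p^{1-1/\sqrt c}/C$.*

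**Proof.** Condition P forces $\lambda_0\ge c\Lambda_{1/2}$, so $\Lambda_{1/2}^2\le(2/c)\log(ep)$. Put $\rho=1-c^{-1/3}$ and fix $j$. Every set $J$ of indices $k$ with $|\langle x_j,x_k\rangle|\ge\rho$ satisfies $\rho^2|J|\le\|X_J'x_j\|^2\le\phi(|J|)$. By Lemma 3 there are at most $\varphi/\rho^2$ such indices.

Greedy selection now gives $N\ge\rho^2p/\varphi$ columns with pairwise inner products below $\rho$. Since $1-\rho>c^{-1/2}$, (G4) gives $\Lambda_{1/2}^2\ge2c^{-1/2}\log N-C$. Hence $\log N\le c^{-1/2}\log p+C$, which proves the claim. ∎

**Proof of Theorem 3.** The bound $K\{s+\Gamma_p(\widehat m_\lambda)\}$ in (4.1) follows from (G3). For the other bound, put $M=\bar s\bar\lambda\ge1$. We work on the event $\zeta^2\le Ks$, which has probability at least $1-\varepsilon/4$.

*Step 1 (Models inside a fixed set).* Fix $S\supseteq T$ with $|S|\le q\le p$, and let $1\le\tau\le K\bar s$. We claim that, outside a further event of probability $6e^{-\tau}$,

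$$\|P_{\widehat T_\lambda\cup T}\epsilon\|^2\le K\bar s\{1+\Psi(q/\bar s,\bar\lambda)\}\quad\text{for all }\lambda\in\mathcal I\text{ with }\widehat T_\lambda\subseteq S.\tag{A.8}$$

For such $\lambda$, the vector $\widehat\beta_\lambda$ is also a sparsest solution of the Lasso problem restricted to $S$. Define $W_\lambda$ and $B$ for that restricted problem, and let $\beta^*_\lambda$ be its noiseless solution. Lemma 1, applied to $\epsilon$ and to $0$, gives
$$\|\widehat\beta_\lambda-\beta^*_\lambda\|_1\le KM,\qquad B\le CM .$$

Put $t=\sqrt{2\log(e+q/M)}$, and let $d$ be the distance from $\epsilon$ to $\{w:\|X_S'w\|_\infty\le t\}$. Since $qe^{-t^2/2}\le M$, (G1) and (G2) give $d^2\le8M+4\tau$ outside an event of probability $e^{-\tau}$. By (A.2), $\|X(\widehat\beta_\lambda-\beta_\lambda^*)\|^2\le W_\lambda$. Hence
$$W_\lambda\le t\|\widehat\beta_\lambda-\beta^*_\lambda\|_1+d\sqrt{W_\lambda},$$
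and so $W_\lambda\le2t\|\widehat\beta_\lambda-\beta^*_\lambda\|_1+d^2\le KMt$.

Since $q/M\le p/s$, we have $t\le2\bar\lambda\le2M$. Thus $\log(q+B)\le\log(CM)+t^2/2\le CMt$. Theorem 2 for the design $X_S$ now gives $|\widehat T_\lambda|\le KMt$, outside an event of probability $3e^{-\tau}$. The two bounds in (G3) give
$$\|P_{\widehat T_\lambda\cup T}\epsilon\|^2\le C\{s+\Gamma_q(KMt)+\tau\}\le KMt^3$$
and
$$\|P_{\widehat T_\lambda\cup T}\epsilon\|^2\le\|P_S\epsilon\|^2\le2q+4\tau .$$
Taking the smaller one proves (A.8).

*Step 2 (Choice of the set).* The function $\Psi$ increases in its first argument. Multiplying that argument by a constant changes $\Psi$ by at most a constant factor, and $\Psi(\varphi,\bar\lambda)\ge1$. There are three cases.

(a) If $p\le\bar s\varphi$, apply (A.8) with $S=[p]$ and $\tau=\log(24/\varepsilon)$.

(b) Suppose that $p>\bar s\varphi$ and $\lambda_0^2<2c\log(ep/s)$. Again use $S=[p]$. Here $\bar\lambda\le C\sqrt{\log(ep)}$, so by Lemma 4 the ratio $\varphi/\bar\lambda$ is at least a constant multiple of a fixed positive power of $p$. Therefore
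$$\Psi(p/\bar s,\bar\lambda)\le\bar\lambda\log^{3/2}(e+p)\le C\Psi(\varphi,\bar\lambda).$$

(c) Suppose that $\lambda_0^2\ge2c\log(ep/s)$, and put $a=\sqrt c-1$. By Theorem 1, the expected size of $\bigcup_{\lambda\in\mathcal I}\widehat T_\lambda\setminus S^*$ is at most $Cs(s/p)^a$. With probability at least $1-\varepsilon/4$, its size is at most $m_0=Ks(s/p)^a$.

The number of sets $J$ with $|J|\le m_0$ is at most $\exp\{2\Gamma_p(m_0)\}$. Moreover $\Gamma_p(m_0)\le Ks$, because $v^{-a}\log(e+v^{1+a})$ is bounded for $v\ge1$. Apply (A.8) to each of the nonrandom sets $S=S^*\cup J$, with
$$q=\min\{p,K\bar s\varphi\},\qquad\tau=2\Gamma_p(m_0)+\log(24/\varepsilon).$$
A union bound completes the proof of (4.1).

*Step 3 (Prediction error).* With $P=P_{\widehat T_\lambda}$,
$$\|\widetilde f_\lambda-f\|^2=\|(I-P)f\|^2+\|P\epsilon\|^2,\qquad\|(I-P)f\|\le\|\widehat f_\lambda-f\| .$$
This gives (4.2). If $T\subseteq\widehat T_\lambda$, then $\|(I-P)f\|\le\|r\|$. In general, $\delta=\widehat\beta_\lambda-\beta_0$ is supported on $\widehat T_\lambda\cup T$. So (A.3), and (A.4) with $a=1$, give
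$$\|X\delta\|\le\sqrt{V_\lambda}+\|r\|+\lambda\sqrt s/\kappa(1).$$
Since $\|\widehat f_\lambda-f\|\le\|X\delta\|+\|r\|$, (4.3) follows in both cases. ∎

**Proof of Proposition 1.** Step 3 above is deterministic, so only (4.1) needs proof. If $p\le\bar s\varphi$, it follows from (G3). Otherwise take $\theta$ and $D_j$ from the proof of Theorem 1, and put $S_0=T\cup\{j:D_j(0)>\theta\lambda_0\}$. Inequality (A.6) at $\epsilon=0$ and Lemma 3 give $|S_0|\le C\bar s\varphi$. With probability at least $1-2\alpha-\varepsilon/2$,
$$\|X'\epsilon\|_\infty\vee\|X'(I-P_{S_0})\epsilon\|_\infty\le\lambda_0/c,\qquad\|P_{S_0}\epsilon\|^2\le K\bar s\varphi .$$

Fix $\lambda\in\mathcal I$, let $\beta^*$ be a noiseless solution, and put $g=X(\widehat\beta_\lambda-\beta^*)$ and $J=\widehat T_\lambda\setminus S_0$. For $j\notin S_0$ we have $|\langle x_j,u_\lambda(f)\rangle|\le\theta\lambda$, and hence $\beta_j^*=0$. Following [19, Section 8], write
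$$\langle\epsilon-g,g\rangle=\sum_j\langle x_j,u_\lambda(y)-u_\lambda(f)\rangle(\widehat\beta_{\lambda j}-\beta^*_j)\ge(1-\theta)\lambda\|(\widehat\beta_\lambda)_J\|_1,$$
where every summand is nonnegative by (A.1). On the other hand,
$$\langle\epsilon,g\rangle\le\|P_{S_0}\epsilon\|\,\|g\|+(\lambda/c)\|(\widehat\beta_\lambda)_J\|_1 .$$
Since $1-\theta-1/c\ge\theta$, it follows that $\|g\|^2\le K\bar s\varphi$.

For $j\in J$, the identity $u_\lambda(y)=u_\lambda(f)+\epsilon-g$ and (A.1) give $|\langle x_j,g\rangle|\ge\theta\lambda_0$. Apply Lemma 3 with $a=\|g\|^2/(\theta\lambda_0)^2$, which is at most $\bar s$ when $\lambda_0^2/\varphi$ is large enough. This gives $|J|\le K\bar s\varphi^2/\lambda_0^2$, so $\Gamma_p(|J|)\le K\bar s\varphi^2$. The result follows from (G3). ∎

**Proof of Theorem 4.** The design has pairs of groups of irrelevant regressors that share a common component. The two groups enter the model at different noise thresholds. Least squares can cancel the common component and fit the difference between the thresholds. All constants in this proof are absolute, and $\bar\Phi$ is the standard normal tail function.

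*Step 1 (Parameters).* Put $a=\varphi/\lambda$ and
$$t=2\vee\tfrac16\sqrt{\log(e+a)},\qquad k=b_1\min\{\varphi,\lambda t\},\qquad N_i=\lceil k/\bar\Phi(it)\rceil\quad(i=1,2).$$
Let $N=N_1+N_2$. We first choose $b_1\le10^{-4}$ small and then $D$ large, so that $k$ exceeds any prescribed constant. The assumption $\log\varphi\le\lambda^2$ gives $t\le\lambda/4$.

We have $N\le Cke^{3t^2}$, $e^{3t^2}\le e^{12}(e+a)^{1/12}$, and $\min\{a,t\}(e+a)^{1/12}\le Ca$. Thus $N\le Cb_1\varphi$. For small $b_1$ we obtain

$$15N\le\varphi,\qquad k\le10^{-4}\lambda t,\qquad kt^2\ge b_1\Psi(\varphi,\lambda)/216 .\tag{A.9}$$

For $i=1,2$, define $\gamma_i\in[2/5,5/6]$ and $\rho_i=\sqrt{1-\gamma_i^2}$ by

$$\tfrac65\lambda\gamma_i+it\rho_i=\lambda .\tag{A.10}$$

Since $it\le\lambda/2$, the left side is strictly increasing in $\gamma_i$ on this interval and crosses $\lambda$. The solution is therefore unique and continuous in $\lambda$ for fixed $t$. Also $\gamma_2\le\gamma_1$, so
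$$1/2\le\rho_1/\gamma_1\le\rho_2/\gamma_2\le3 .$$

*Step 2 (Design).* We first build one block. Its relevant columns $x_1,x_2$ are unit vectors with inner product $1/L-1$. Take orthonormal vectors $g_1,\dots,g_L$ and $(e_j)$, all orthogonal to $x_1,x_2$. Define the unit vectors
$$w_l=\tfrac23(x_1+x_2)+\omega g_l,\qquad\omega=\sqrt{1-8/(9L)}\in[1/3,1].$$
For every $l\le L$ and $i=1,2$, add a group $G_{li}$ of $N_i$ irrelevant columns
$$x_j=\gamma_iw_l+\rho_ie_j,\qquad j\in G_{li}.$$

The design consists of $\lfloor s/2\rfloor$ mutually orthogonal blocks, which use at most $sL\varphi/2\le p/2$ columns, and further orthonormal columns orthogonal to all blocks. If $s$ is odd, one of the further columns is also relevant. When $f=X\beta_0$, the joint law of $\widehat T_\lambda$ and $\|\widetilde f_\lambda-f\|$ depends on $X$ only through $X'X$. We may therefore compute in the space just described and realize the same Gram matrix in $\mathbb R^n$ for any $n\ge p$.

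For a vector $\delta$ on one block, put
$$m_l(\delta)=\sum_{i=1,2}\gamma_i\sum_{j\in G_{li}}\delta_j,\qquad m=\sum_lm_l,\qquad Q=\sum_{i=1,2}(\delta_i+2m/3)^2 .$$
The Gram matrix of $x_1,x_2$ has smallest eigenvalue $1/L$, and $\sum_lm_l^2\ge m^2/L$. Hence
$$\|X\delta\|^2\ge\frac QL+\frac{m^2}{9L}+\frac{11}{36}\|\delta_{T^c}\|^2\ge\frac{\|\delta\|^2}{16L},$$
where we used $\delta_1^2+\delta_2^2\le2Q+16m^2/9$. In the other direction, $\|\sum_lm_lw_l\|^2\le2\sum_lm_l^2\le2N\|\delta\|^2$. So
$$\|X\delta\|^2\le3(2+2N+1)\|\delta\|^2\le\varphi\|\delta\|^2 .$$
This proves the claim about eigenvalues.

By (A.1), $\|\widehat\beta_\lambda-\beta_0\|\le16L(\|X'\epsilon\|+\lambda\sqrt p)$, whatever the value of $\beta_0$. Choose the coefficients on $T$ positive and so large that, with probability at least $0.9$, their estimates are all positive. We work on this event.

*Step 3 (Selected regressors).* Put $\xi_j=\langle e_j,\epsilon\rangle$. In a given block, call $l$ *good* if the following hold:

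- $\langle g_l,\epsilon\rangle\ge-\lambda/20$;
- $2\sum_{i=1,2}\sum_{j\in G_{li}}(\xi_j-it)_+\le\lambda/20$;
- the sets $J_1=\{j\in G_{l1}:t<\xi_j\le3t/2\}$ and $J_2=\{j\in G_{l2}:\xi_j>2t\}$ each have at least $k/2$ elements.

Since $\mathrm E(\xi_j-v)_+\le\bar\Phi(v)/v$, the left side of the second condition has mean at most $8k/t$. By (A.9), that condition fails with probability at most $0.016$. The sizes in the third condition are binomial with means at least $0.9k$, because $\bar\Phi(3t/2)\le e^{-5t^2/8}\bar\Phi(t)$. For large $D$, each $l$ is therefore good with probability at least $0.9$. By Markov's inequality, with probability at least $0.8$, at least half of the $\lfloor s/2\rfloor L$ indices are good.

Write $\widehat\beta=\widehat\beta_\lambda$, $u=y-X\widehat\beta$ and $\nu_l=\langle w_l,u\rangle$. Since $\langle x_1,u\rangle=\langle x_2,u\rangle=\lambda$,

$$\nu_l=\tfrac43\lambda+\omega\langle g_l,\epsilon\rangle-\omega^2m_l(\widehat\beta).\tag{A.11}$$

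For $j\in G_{li}$, (A.10) gives

$$\langle x_j,u\rangle-\lambda=\gamma_i(\nu_l-\tfrac65\lambda)+\rho_i(\xi_j-it)-\rho_i^2\widehat\beta_j .\tag{A.12}$$

Let $l$ be good, and suppose that $\nu_l<6\lambda/5$. If $\widehat\beta_j>0$, the left side of (A.12) is zero, so $\rho_i\widehat\beta_j\le\xi_j-it$. The second condition then gives $m_l(\widehat\beta)\le\lambda/20$. By (A.11), $\nu_l\ge(4/3-1/10)\lambda>6\lambda/5$, a contradiction.

Thus $\nu_l\ge6\lambda/5$. The left side of (A.12) is never positive, so $\rho_i\widehat\beta_j\ge\xi_j-it$. In particular, $J_1\cup J_2\subseteq\widehat T_\lambda$.

*Step 4 (Error of the refit).* For a good $l$, the selected span contains
$$v_l=\frac1{\gamma_2|J_2|}\sum_{j\in J_2}x_j-\frac1{\gamma_1|J_1|}\sum_{j\in J_1}x_j=\frac{\rho_2}{\gamma_2|J_2|}\sum_{j\in J_2}e_j-\frac{\rho_1}{\gamma_1|J_1|}\sum_{j\in J_1}e_j .$$
This vector satisfies
$$\langle v_l,\epsilon\rangle\ge\frac{\rho_1}{\gamma_1}\Big(2t-\frac{3t}2\Big)\ge\frac t4,\qquad\|v_l\|^2\le\frac{36}k .$$
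The vectors $v_l$, over all good indices in all blocks, are mutually orthogonal. Hence, with probability at least $0.7$, we have $T\subseteq\widehat T_\lambda$ and
$$\|\widetilde f_\lambda-f\|^2=\|P_{\widehat T_\lambda}\epsilon\|^2\ge\frac{\lfloor s/2\rfloor L}{2}\cdot\frac{kt^2}{576}.$$
Together with (A.9), this proves part (1).

*Step 5 (The design-dependent penalty).* Choose $t,k,N_1,N_2$ as in Step 1 for the level $\lambda_1=\sqrt{\log p}$, and keep them fixed. The inequalities $t\le\lambda/4$ and $k\le10^{-4}\lambda t$ remain true for all $\lambda\ge\lambda_1$. So (A.10) defines a continuous family of designs $X(\lambda)$, and Steps 2–4 give the lower bound $b\,sL\Psi(\varphi,\lambda_1)$ for the design $X(\lambda)$ at level $\lambda$.

The quantile $\Lambda_{1-\alpha}$ of $X(\lambda)$ is continuous in $\lambda$, since $\|X'\epsilon\|_\infty$ has a continuous distribution function that is strictly increasing on $(0,\infty)$. It is at most $\sqrt{2\log(p/\alpha)}$. It is at least $\lambda_1$ by (G4), because the design has at least $p/2$ orthonormal columns and $p$ is large. The intermediate value theorem gives $\lambda\ge\lambda_1$ for which the design $X(\lambda)$ satisfies $\lambda=c\Lambda_{1-\alpha}$. This proves part (2). ∎

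**Proof of Theorem 5.** Suppose that $[\widehat\lambda,2\widehat\lambda]\subseteq\mathcal I$. By the definition of $\check\lambda$ and Lemmas 2 and 1,
$$\widehat\lambda\,\frac{\|\widetilde f_{\check\lambda}-\widehat f_{\check\lambda}\|^2}{\check\lambda^2}\le\|\widehat\beta_{\widehat\lambda}\|_1-\|\widehat\beta_{2\widehat\lambda}\|_1\le\frac{C(\lambda_0^2\bar s+\zeta^2)}{\lambda_0}.$$
Thus $\|\widetilde f_{\check\lambda}-\widehat f_{\check\lambda}\|^2\le C(\lambda_0^2\bar s+\zeta^2)$. Lemma 1 gives the same bound for $\|\widehat f_{\check\lambda}-f\|^2$. Take expectations and use $\mathrm E\zeta^2\le Cs\le C\lambda_0^2\bar s$. ∎
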